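\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\renewcommand{\l}{\mathfrak l}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Slopes of roots and transversal slices]{Slopes of roots and a short proof of the cross--section theorem for algebraic group analogues of the Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each element $s$ of the Weyl group of a complex semisimple algebraic group $G$ Sevostyanov attached a subvariety $N_sZs^{-1}\subset G$. He showed that it is a cross--section for the conjugation action of a unipotent group $N$ on $NZs^{-1}N$ and that it is transversal to the conjugacy classes of $G$. We give a short proof of both statements. The root combinatorics is reduced to the inequality $\mu+\mu^{-1}\geq 2$, the conjugating element is the fixed point of a contraction of $N$, and transversality follows from the cross--section property by duality.
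\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra. Through every nilpotent element of $\g$ there passes an affine subspace, the Slodowy slice, which meets the adjoint orbits transversally \cite{SL}. This slice is also a cross--section for a free action of a unipotent group on a larger affine subspace of $\g$ (see \cite{K} for the regular case and \cite{GG} for the general one). Both facts have short proofs based on a contracting $\mathbb{C}^*$--action.

Now let $G$ be a connected algebraic group with Lie algebra $\g$, acting on itself by conjugation. Here no such $\mathbb{C}^*$--action is available. The first slice in $G$ was constructed by Steinberg \cite{St} from a Coxeter element of the Weyl group $W$. Sevostyanov \cite{S} extended the construction to an arbitrary $s\in W$. He associated to $s$ a parabolic subgroup $P=LN$ whose Levi factor $L$ has as its roots the roots fixed by $s$. For a suitable representative $s\in G$ put
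$$
Z=\{z\in L\mid sz=zs\},\qquad N_s=N\cap s^{-1}\overline Ns,\qquad \Sigma=N_sZs^{-1},
$$
where $\overline N$ is the unipotent radical of the opposite parabolic subgroup. The main theorem of \cite{S} says that the conjugation map $N\times\Sigma\rightarrow NZs^{-1}N$ is an isomorphism of varieties and that $\Sigma$ is transversal to the conjugacy classes of $G$.

The original proof is a double induction, over a chain of Levi subgroups and over sectors in the planes rotated by $s$. He and Lusztig \cite{HL} obtained a cross--section theorem for elliptic elements of minimal length by means of the braid monoid, and Malten \cite{M} and Duan \cite{D} extended their method to non--elliptic elements.

The simplest earlier proof known to us, and the closest to ours, is due to Nie, Tan and Yu \cite{NTY} (see also \cite[Section 6]{T} for a variant). They filter the roots of $N$ by the number of applications of $s$ needed to change their sign. To see that this defines subgroups of $N$ they prove a convexity property, using plane geometry and an induction over parabolic root subsystems. They then construct a section of the conjugation map by successive conjugations and check injectivity separately. For transversality they apply the cross--section theorem a second time, to $s^{-1}$, and transport the result by an opposition automorphism of $G$.

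The purpose of this paper is to give a simpler proof of Sevostyanov's theorem. We keep the idea of \cite{NTY}, foreshadowed by the sectors of \cite{S}, that $N$ should be filtered by subgroups which $s$ moves one step down. The filtration and the way it is used are different.

First, we order the roots of $N$ by the slope $\mu(\alpha)=(s\alpha)(h)/\alpha(h)$, where $h$ is a single vector defining $P$. A bound on the slope is a linear inequality, so it cuts out the intersection of $N$ with a parabolic subgroup. Thus there is no convexity to prove and no induction over subsystems. The fact that $s$ lowers slopes is the inequality $\mu+\mu^{-1}\geq2$.

Secondly, the elements of $N$ which conjugate a given point into $\Sigma$ are the fixed points of a map $N\rightarrow N$, some iterate of which is constant. This gives existence, uniqueness and regularity of the conjugating element at once.

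Thirdly, a vector orthogonal to both the slice and the conjugacy class at a point $x$ lies in the Lie algebra of the centralizer of $x$ in $N$, which is trivial. So transversality needs neither $s^{-1}$ nor a cross--section theorem for $\overline N$.

These devices have familiar models. Slopes of roots come from the theory of stability for quivers, where their monotonicity under the Auslander--Reiten translation also plays a role \cite{DGK}. The second step is a discrete form of the contraction principle. The third imitates the fact that a moment map is a submersion where the action is free.

The complete proof is in Section \ref{slices}; the two halves of the theorem are Propositions \ref{cross} and \ref{trans}. It covers every $s\in W$ and all the choices allowed in \cite{S}. We make no claim about the further classes of elements treated in \cite{HL,M,D,NTY}. In Section \ref{comp} we illustrate the argument with Steinberg's slice in $SL_{r+1}$.

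\section{Cross--sections and transversal slices in algebraic groups}\label{slices}

In this section we recall the definition of the slices and prove the theorem. We begin with the parabolic subgroups attached to Weyl group elements.

Let $G$ be a connected complex semisimple algebraic group and $H$ a maximal torus, with Lie algebras $\g$ and $\h$. Let $\Delta$ be the root system, $W$ the Weyl group and $\h_{\mathbb R}$ the real span of the coroots. For $\xi\in\h_{\mathbb R}$ denote by $P(\xi)\supset H$ the parabolic subgroup whose roots are the $\alpha\in\Delta$ with $\alpha(\xi)\leq0$.

Fix $s\in W$, so that $(s\alpha)(\xi)=\alpha(s^{-1}\xi)$. Following \cite{S}, choose an orthogonal decomposition
$$
\h_{\mathbb R}=\h_0\oplus\h_1\oplus\dots\oplus\h_K,
$$
where $\h_0$ is the fixed space of $s$ and each $\h_i$, $i\geq 1$, is a plane on which $s$ is a rotation through an angle $\theta_i\in(0,\pi)$ or a line on which $s=-1$. In the second case put $\theta_i=\pi$. In both cases $s+s^{-1}=2\cos\theta_i$ on $\h_i$. For $i\geq1$ choose $h_i\in\h_i$ such that every root vanishing at $h_i$ vanishes on $\h_i$. Then a root is fixed by $s$ if and only if it vanishes at $h_1,\dots,h_K$. For any other root $\alpha$ let $i(\alpha)$ be the largest $i$ with $\alpha(h_i)\neq0$.

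The parabolic subgroup $P=LN$ of \cite{S} is described as follows. The roots of the Levi factor $L\supset H$ are those fixed by $s$, and the roots of the unipotent radical $N$ are the remaining roots $\alpha$ with $\alpha(h_{i(\alpha)})<0$. (In \cite{S} it is presented as $P(\bar h_0)$, where $\bar h_0$ is a sum of vectors $h_i$ rescaled so that $\alpha(\bar h_0)$ has the sign of $\alpha(h_{i(\alpha)})$.)

\begin{lemma}\label{vector}
There is $h\in\h_{\mathbb R}$ such that $P=P(h)$ and, for every root $\alpha$,
\begin{equation}\label{conc}
\alpha(h)=0\ \Longleftrightarrow\ s\alpha=\alpha,\qquad\text{and}\qquad
\frac{(s\alpha)(h)+(s^{-1}\alpha)(h)}{\alpha(h)}<2\ \text{ if }\alpha(h)\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\sum_{i\geq1}t^ih_i$. The roots fixed by $s$ vanish at $h$. If $s\alpha\neq\alpha$, then for large $t>0$ the number $\alpha(h)$ is nonzero and has the sign of $\alpha(h_{i(\alpha)})$, and the fraction in (\ref{conc}) equals
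$$
\frac{\sum_i 2\cos\theta_i\;t^i\alpha(h_i)}{\sum_i t^i\alpha(h_i)}.
$$
As $t\rightarrow\infty$ this tends to $2\cos\theta_{i(\alpha)}<2$. So any sufficiently large $t$ will do.
\end{proof}

The subspaces $\h_i$ are not needed again. From now on $h$ is any vector satisfying (\ref{conc}), $P=P(h)=LN$, and $\overline N$ is the unipotent radical of $P(-h)$. We write $\p,\l,\n,\overline\n$ for the Lie algebras of $P,L,N,\overline N$. We shall use two standard facts (see \cite[14.4 and 14.21]{B}).
\begin{itemize}
\item[(A)] A closed subgroup of $N$ normalized by $H$ is the product, in any order, of the root subgroups which it contains.
\item[(B)] Multiplication maps $\overline N\times L\times N$ isomorphically onto an open subset of $G$.
\end{itemize}

Choose a representative of $s$ in $G$, also denoted by $s$, which fixes the root vectors $e_{\pm\alpha}$ for the simple roots $\alpha$ of $\l$, and hence centralizes $[\l,\l]$. The normal representative used in \cite{S} has this property by its definition, and any representative acquires it after multiplication by a suitable element of $H$. Put
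$$
Z=\{z\in L\mid sz=zs\},\qquad N_s=N\cap s^{-1}\overline Ns,\qquad\Sigma=N_sZs^{-1}.
$$
The next lemma contains all the information about roots that we need.

\begin{lemma}\label{chain}
There are subgroups $\{1\}=N_0\subset N_1\subset\dots\subset N_d=N$ such that
\begin{equation}\label{key}
N_k\Sigma\subset\Sigma N_{k-1},\qquad k=1,\dots,d.
\end{equation}
\end{lemma}

\begin{proof}
Define the slope of a root $\alpha$ of $N$ by
$$
\mu(\alpha)=\frac{(s\alpha)(h)}{\alpha(h)}.
$$
It is nonzero, since $s\alpha$ is not fixed by $s$. The roots of negative slope are the roots of $N_s$. If $\mu(\alpha)>0$, then $s\alpha$ is again a root of $N$, and (\ref{conc}) applied to $s\alpha$ gives
$$
\mu(s\alpha)+\frac1{\mu(\alpha)}<2\leq\mu(\alpha)+\frac1{\mu(\alpha)}.
$$
Therefore
\begin{equation}\label{drop}
\mu(s\alpha)<\mu(\alpha)\quad\text{whenever }\mu(\alpha)>0.
\end{equation}

Let $c_1=0$, let $c_2<\dots<c_d$ be the positive values of $\mu$, and put
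$$
N_k=N\cap P(c_kh-s^{-1}h),\qquad k=1,\dots,d.
$$
Since $\alpha(c_kh-s^{-1}h)=\alpha(h)(c_k-\mu(\alpha))$ and $\alpha(h)<0$ for the roots of $N$, the roots of $N_k$ are those of slope at most $c_k$. By (A) these groups form a chain with $N_1=N_s$ and $N_d=N$. The roots of $L$ vanish at $h$ and at $s^{-1}h$, so $L\subset P(c_kh-s^{-1}h)$ and $L$ normalizes $N_k$.

Again by (A), $N_k=N_sN_k'$, where $N_k'$ is the product of the root subgroups with $0<\mu(\alpha)\leq c_k$. By (\ref{drop}) we have $sN_k's^{-1}\subset N_{k-1}$. As $Z$ commutes with $s$ and normalizes $N_{k-1}$,
$$
N_k\Sigma=N_kZs^{-1}=N_ss^{-1}(sN_k's^{-1})Z\subset N_ss^{-1}N_{k-1}Z=\Sigma N_{k-1}.\qedhere
$$
\end{proof}

We can now prove the cross--section theorem.

\begin{proposition}\label{cross}
Let $s\in W$, and let $P=LN$ be a parabolic subgroup associated to $s$ as in \cite{S} or, more generally, $P=P(h)$ with $h$ satisfying (\ref{conc}). Then $X=NZs^{-1}N$ is a locally closed subvariety of $G$, and the conjugation map
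\begin{equation}\label{map}
N\times N_sZs^{-1}\rightarrow NZs^{-1}N,\qquad(n,x)\mapsto nxn^{-1},
\end{equation}
is an isomorphism of varieties.
\end{proposition}

\begin{proof}
By (\ref{key}) with $k=d$ we have $X=N\Sigma N=\Sigma N$. Also $s\Sigma=(sN_ss^{-1})Z$, where $sN_ss^{-1}$ is closed in $\overline N$ and $Z$ is closed in $L$. So by (B) the set $X$ is locally closed and multiplication $\Sigma\times N\rightarrow X$ is an isomorphism. Let $\nu:X\rightarrow N$ be the second component of its inverse; thus $\nu(g)$ is the unique element of $N$ with $g\in\Sigma\,\nu(g)$.

For $g\in X$ consider the map
$$
F_g:N\rightarrow N,\qquad F_g(n)=\nu(ng).
$$
An element $n\in N$ satisfies $ngn^{-1}\in\Sigma$ if and only if $ng\in\Sigma n$, that is, if and only if $F_g(n)=n$.

If $k\geq1$ and $n'\in N_kn$, then by (\ref{key})
$$
n'g\in N_k\,ng\subset N_k\Sigma\,F_g(n)\subset\Sigma N_{k-1}F_g(n),
$$
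so $F_g(n')\in N_{k-1}F_g(n)$. Since $N_d=N$ and $N_0=\{1\}$, the iterate $F_g^d$ is constant. Its value $n_g=F_g^d(1)$ is a fixed point of $F_g$, because $F_g(n_g)=F_g^d(F_g(1))=n_g$. It is the only one, because $F_g(n)=n$ implies $n=F_g^d(n)=n_g$. Finally, $g\mapsto n_g$ is a morphism, being composed of multiplications and of $\nu$. Hence
$$
g\mapsto(n_g^{-1},\,n_g\,g\,n_g^{-1})
$$
is a morphism inverse to (\ref{map}).
\end{proof}

\begin{remark}
Neither the special choice of the representative $s$ nor the characteristic of the ground field has been used so far. Proposition \ref{cross} holds, with the same proof, for any representative and over any algebraically closed field, with $\h_{\mathbb R}$ understood as the real span of the cocharacters of $H$.
\end{remark}

The second half of the theorem follows from the first by linear algebra.

\begin{proposition}\label{trans}
In the situation of Proposition \ref{cross} the variety $\Sigma=N_sZs^{-1}$ is a transversal slice to the conjugacy classes of $G$. That is, the map
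$$
\gamma:G\times\Sigma\rightarrow G,\qquad(g,x)\mapsto gxg^{-1},
$$
has surjective differential at every point.
\end{proposition}

\begin{proof}
Let $\z$ be the Lie algebra of $Z$ and put $\h'=(1-s)\h$. The element $s$ has no nonzero fixed vector in $\h'$. The roots of $L$ vanish on $\h'$, so $L$ acts trivially on $\h'$. Since $s$ centralizes $[\l,\l]$, we have $\l=\z\oplus\h'$, and this sum is orthogonal for the Killing form. As $\n^\perp=\p$, it follows that
\begin{equation}\label{perp}
(\n+\z)^\perp=\h'\oplus\n.
\end{equation}

By equivariance it is enough to consider a point $(1,x)$, where $x=vzs^{-1}$, $v\in N_s$, $z\in Z$. Identify $T_xG$ with $\g$ by right translation, and let $V\subset\g$ be the image of $d\gamma_{(1,x)}$. Then $V$ contains $(1-\Ad x)\g$. By Proposition \ref{cross} it contains $T_xX$. The subgroups $N$ and $Z$ preserve $X$ under left multiplication, so $T_xX\supset\n+\z$.

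Let $y\in V^\perp$. Then $\Ad(x)y=y$, and by (\ref{perp}) we can write $y=y'+y''$ with $y'\in\h'$, $y''\in\n$. In the equality
$$
\Ad(s^{-1})y=\Ad(z^{-1}v^{-1})y
$$
the left hand side belongs to $s^{-1}y'+\n+\overline\n$ and the right hand side to $y'+\n$. Hence $s^{-1}y'=y'$, and so $y'=0$. Thus $y\in\n$, and $\exp y$ is an element of $N$ which commutes with $x$. The injectivity of (\ref{map}) gives $\exp y=1$, whence $y=0$. Therefore $V=\g$.
\end{proof}

\section{Regular slices and companion matrices}\label{comp}

Condition (\ref{conc}) can sometimes be verified without any spectral decomposition of $s$. As an example we recover Steinberg's slice in $G=SL_{r+1}$.

Let $H$ be the diagonal torus, with coordinates $\varepsilon_j$ indexed modulo $r+1$, and put $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$. Let $s$ be the Coxeter element with $s\varepsilon_j=\varepsilon_{j+1}$. It fixes no root. Define $h$ by
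$$
\alpha_j(h)=-j(r+1-j),\qquad j=1,\dots,r.
$$
Then $P(h)$ is the group of upper triangular matrices in $G$. The function $j\mapsto-j(r+1-j)$ has second difference $2$ and vanishes at $j=0$ and $j=r+1$, whereas $\alpha_0(h)=\alpha_{r+1}(h)>0$. Hence
$$
(s\alpha+s^{-1}\alpha-2\alpha)(h)>0
$$
for $\alpha=\alpha_1,\dots,\alpha_r$, and by additivity for all roots of $N$. Dividing by $\alpha(h)<0$ we obtain (\ref{conc}) for these roots, and so also for their negatives.

In this case $L=H$, the group $Z$ is the finite center of $G$, and the roots of $N_s$ are $\varepsilon_j-\varepsilon_{r+1}$, $j=1,\dots,r$. Choose the representative $s$ so that, on the standard basis, $s^{-1}e_j=e_{j-1}$ for $j\geq2$ and $s^{-1}e_1=(-1)^re_{r+1}$. Then $N_ss^{-1}$ is the set of companion matrices of determinant one. By Propositions \ref{cross} and \ref{trans} this set is transversal to the conjugacy classes, and the conjugation map $N\times N_ss^{-1}\rightarrow Ns^{-1}N$ is an isomorphism. The element $F_g^d(1)$ conjugates a given matrix $g\in Ns^{-1}N$ to its companion form.

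\end{document}
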